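# Global solutions of the quasilinear multi-phase Allen–Cahn system for arbitrary coefficients and any number of phases

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the $L^2$ gradient flow of the multi-phase-field energy with gradient term $\frac12\sum\varepsilon_{ij}^2|u_i\nabla u_j-u_j\nabla u_i|^2$. Garcke, Laux and Poiatti constructed global weak solutions when all $\varepsilon_{ij}$ are equal, under a smallness condition that excludes the pure phases once there are five or more phases. We construct global weak solutions for arbitrary $\varepsilon_{ij}>0$, any number of phases, any dimension and any datum of finite energy. For equal coefficients we also prove that every bounded weak solution satisfies the energy identity and is regular everywhere for positive times. This yields unique global strong solutions for large data.

## 1. Introduction

### 1.1 The problem

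Let $N\ge2$ and $d\ge1$, and let $\Omega\subset\mathbb R^d$ be a bounded domain. Put $V=\{y\in\mathbb R^N:\sum y_i=0\}$ and $\mathbf e=(1,\dots,1)$. We write a phase field with $\sum u_i=1$ as $u=\mathbf e/N+v$ with $v\in V$, and the potential as $W(v)=\Psi(u)$. Given $\varepsilon_{ij}>0$, set

$$g_y(p,p)=\sum_{i,j}\varepsilon_{ij}^2(u_ip_j-u_jp_i)^2,\qquad u=\mathbf e/N+y,\quad y,p\in V.$$

Repeated Greek indices are summed. The energy of Steinbach et al. [St] and its first variation are

$$E(v)=\int_\Omega \tfrac12 g_v(\partial_\alpha v,\partial_\alpha v)+W(v),$$

$$E'(v)[\varphi]=\int_\Omega g_v(\partial_\alpha v,\partial_\alpha\varphi)+\tfrac12(D_\varphi g)_v(\partial_\alpha v,\partial_\alpha v)+DW(v)\cdot\varphi .$$

The Allen–Cahn system of [GNS, GLP] is the $L^2$ gradient flow of $E$ with the natural boundary condition.

A **weak solution** on $[0,T]$ with datum $v_0$ is a map $v\in L^\infty(0,T;H^1(\Omega;V))\cap H^1(0,T;L^2)$ of bounded energy such that $v(0)=v_0$ and, for a.e. $t$,

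$$\int_\Omega\partial_tv\cdot\varphi+E'(v)[\varphi]=0\qquad\text{for all Lipschitz }\varphi:\overline\Omega\to V. \tag{1.1}$$

It is **global** if this holds for every $T$. For bounded $v$, (1.1) extends by approximation to $\varphi\in H^1\cap L^\infty$, which is the formulation in [GLP].

### 1.2 Previous results

To my knowledge, the best results for this system are those of Garcke, Laux and Poiatti [GLP]. Both assume that all $\varepsilon_{ij}$ are equal.

* **[GLP, Theorem 3.1].** Let $\Omega$ be Lipschitz, and let $u_0\in H^1$ take values in the Gibbs simplex. Suppose that $|v_0|\le M$ with $M^2<4/N$, and that radial truncation to $\{|y|\le M\}$ does not increase $W$. Then there is a global weak solution with $|v|\le M$ and $\nabla v\in L^r(\Omega\times(0,T))$ for some $r>2$. It satisfies the energy inequality from time $0$ and from almost every later time.
* **[GLP, Theorem 3.5].** Let $\partial\Omega$ and $W$ be $C^2$ and $p>d+2$. Every $v_0\in W^{2-2/p,p}$ satisfying the boundary condition generates a unique solution in $W^{2,1}_p=L^p_tW^{2,p}_x\cap W^{1,p}_tL^p_x$ for a short time.

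A pure phase has $|v|^2=1-1/N$. Thus the first theorem admits no pure phase when $N\ge5$.

For classes of non-diagonal variational systems with quadratic growth, Arkhipova [A1, A2] obtained global solutions in two space dimensions. The theory of the harmonic map heat flow [ES, CS] does not apply directly. Here the energy uses the metric $g$ while the dissipation uses the Euclidean metric, so the system is not diagonal.

### 1.3 New results

In both theorems $N\ge2$ and $d\ge1$ are arbitrary.

**Theorem A (arbitrary coefficients).** *Let $\varepsilon_{ij}>0$ be arbitrary, let $\partial\Omega$ be $C^{1,1}$, and assume*

$$W\in C^1(V),\qquad \inf W>-\infty,\qquad |DW|\le C(1+|W|). \tag{H}$$

*For every $v_0\in H^1(\Omega;V)$ with $E(v_0)<\infty$ there is a global weak solution with*

$$E(v(t))+\int_0^t\|\partial_tv\|_{L^2}^2\le E(v_0)\qquad\text{for all }t\ge0. \tag{1.2}$$

**Theorem B (equal coefficients).** *Let all $\varepsilon_{ij}$ be equal, let $\Omega$ be Lipschitz, and let $W\in C^2(V)$.*

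1. *Let $M>0$ be any number such that $y\cdot DW(y)\ge0$ for $|y|=M$. Every $v_0\in H^1$ with $|v_0|\le M$ generates a global weak solution with $|v|\le M$.*
2. *Every bounded weak solution on $[0,T]$ satisfies*
$$E(v(t))+\int_s^t\|\partial_tv\|_{L^2}^2=E(v(s))\qquad\text{for all }0\le s\le t\le T.$$
*Moreover $\nabla v\in L^r(\Omega\times(0,T))$ for some $r=r(\Omega,N,\|v\|_\infty)>2$.*
3. *Every bounded weak solution is Hölder continuous on $\overline\Omega\times[\tau,T]$ for each $\tau>0$, and is classical in $\Omega\times(0,T)$. If $\partial\Omega$ is $C^{1,1}$, it lies in $W^{2,1}_p(\Omega\times(\tau,T))$ for all $p<\infty$.*
4. *If $\partial\Omega$ is $C^{1,1}$ and $v_0\in W^{1,\max\{2,d\}}$, there is at most one bounded weak solution.*

*In particular, under the hypothesis of part 1, the local strong solution of [GLP, Theorem 3.5] is global.*

The truncation hypothesis of [GLP] implies the sign condition in part 1. So parts 1 and 2 contain [GLP, Theorem 3.1], with no restriction on $M$ and with equality in the energy law. The standard potential $\sum_{i<j}\gamma_{ij}u_i^2u_j^2$, $\gamma_{ij}>0$, satisfies (H) and the sign condition for all large $M$, because its quartic part is positive on $V\setminus\{0\}$.

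For unequal coefficients we do not claim boundedness, uniqueness, or the energy inequality from positive times. As in [GLP], we do not claim that the Gibbs simplex is invariant.

**Methods and credit.** The starting point is that, for equal coefficients, $g$ has nonpositive curvature.

Theorem A rests on a compactness theorem for single time steps. It combines higher integrability of minimizers [GG], the elliptic monotonicity formula, a level-set argument in the style of [CP], and removal of a set of zero capacity as in [CS]. Related analyses of maps with $L^p$ tension field appear in [Mo, LW].

The regularity proof in Theorem B combines an $\varepsilon$-regularity lemma in the spirit of [GS] with a scalar subsolution. Such subsolutions were used for other systems in [Wi, Tr].

## 2. Preliminaries

We write $\langle\cdot\rangle_B$ for the mean over $B$, and $T_\delta$ for truncation of a real number at $\pm\delta$.

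### 2.1 The target metric

Put $\kappa=1/N$ and

$$g^0_y(p,p')=A(y)p\cdot p',\qquad A(y)=(\kappa+|y|^2)I-y\otimes y\ge\kappa I .$$

By Lagrange's identity, $g=2\varepsilon^2g^0$ if $\varepsilon_{ij}\equiv\varepsilon$. In general $C^{-1}g^0\le g\le Cg^0$. Differentiating the definition of $g$ gives $|D_wg_y(p,p)|\le C|p|_{g_y}|w||p|$. Hence

$$C^{-1}|p|\le|p|_{g_y}\le C(1+|y|)|p|,\qquad |D_wg_y(p,p)|\le C|w||p|_{g_y}^2,\qquad g_{y+w}\le \exp(C|w|)\,g_y. \tag{2.1}$$

Let $\mathcal D_\alpha$ be the Levi-Civita derivative along $v$. The first two terms in the integrand of $E'(v)[\varphi]$ add up to $g_v(\partial_\alpha v,\mathcal D_\alpha\varphi)$.

In polar coordinates with $\rho=\sqrt\kappa\,|y|$,

$$g^0=d\rho^2+j(\rho)^2g_{S^{N-2}},\qquad j(\rho)=\rho\sqrt{1+N^2\rho^2}. \tag{2.2}$$

Since $j''\ge0$ and $j'\ge1$, the radial and tangential curvatures $-j''/j$ and $(1-j'^2)/j^2$ are nonpositive. So $(V,g^0)$ is complete, simply connected and nonpositively curved. For $N=2$ it is a line. Denote its distance by $\mathsf d$ and its norm by $|\cdot|_0$, and put $\log_y=\exp_y^{-1}$. The map $(y,y')\mapsto\log_yy'$ is smooth.

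The norm of a Jacobi field on such a manifold is convex. This has two consequences. First, for $0\le\eta\le1$ and $c\in V$, the map $\tilde v=\exp_c((1-\eta)\log_cv)$ satisfies

$$|\nabla\tilde v|_0\le(1-\eta)|\nabla v|_0+|\nabla\eta|\,\mathsf d(v,c),\qquad|\tilde v-v|\le C\,\mathsf d(v,c). \tag{2.3}$$

Second, for bounded $v,w\in H^1$, the function $s\mapsto|\nabla\exp_v(s\log_vw)|_0^2$ is convex at a.e. point. With $\mathcal D$ taken for $g^0$, this gives

$$\tfrac12|\nabla w|_0^2\ge\tfrac12|\nabla v|_0^2+g^0_v(\partial_\alpha v,\mathcal D_\alpha\log_vw). \tag{2.4}$$

Next let $s_0=\max\{1,2d/(d+2)\}<2$. If $v$ has finite energy on a ball $B$ of radius $r$, there is $c\in V$ with

$$\langle\mathsf d(v,c)^2\rangle_B\le Cr^2\langle|\nabla v|_0^{s_0}\rangle_B^{2/s_0}. \tag{2.5}$$

Indeed, integration along segments bounds the mean of $\mathsf d(v(x),v(x'))$ over $B\times B$ by $Cr\langle|\nabla v|_0\rangle_B$. Choose $c=v(x')$ for a suitable $x'$, and apply the scalar Sobolev inequality to $\mathsf d(v,c)$.

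Finally, there are constants $c_0,C>0$ and, for each $c\in V$, a map $\Phi_c\in C_c^\infty(V;\mathbb R^{N-1})$ such that

$$|d\Phi_c|_g+|\mathrm{Hess}_g\Phi_c|_g\le C,\qquad |p|_{g_y}\le C|d\Phi_c(y)p|\quad\text{if }\mathsf d(y,c)\le c_0. \tag{2.6}$$

To construct it, take affine coordinates $\xi$ centred at $c$ and orthonormal for $g_c$. By (2.1), on $\{|\xi|\le2\}$ the metric coefficients are uniformly positive and bounded in $C^1$, independently of $c$. Set $\Phi_c=\chi(\xi)\xi$, where $\chi\in C_c^\infty(B_2)$ equals $1$ on $B_1$.

### 2.2 Reflection at the boundary

Locally write $\Omega=\{x_d>\psi(x')\}$. Let $\Pi_+$ be a bi-Lipschitz parametrization of a relative neighbourhood of a boundary point by the upper half of a ball $U$ of radius at most $1$. Put $\Pi(x)=\Pi_+(x',|x_d|)$. The energy density of $v\circ\Pi$, again called $v$, is

$$\tfrac12a^{\alpha\beta}g_v(\partial_\alpha v,\partial_\beta v)+bW(v),\qquad b=|\det D\Pi|,\quad a=b\,(D\Pi^TD\Pi)^{-1}.$$

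The coefficients $a,b$ are bounded and uniformly positive. No boundary values are prescribed, so each half of a compactly supported perturbation in $U$ gives an admissible perturbation in $\Omega$. Hence weak equations and minimality pass to the full ball $U$. We call $U$ a *chart*. Interior balls are charts with $a=I$ and $b=1$.

If $\psi$ is Lipschitz, take $\Pi_+(x)=(x',\psi(x')+x_d)$. Then $b=1$.

If $\psi\in C^{1,1}$, put $\nu=(-\nabla\psi,1)$ and take

$$\Pi_+(x)=(x',\psi(x'))+x_d\,(\nu*\varrho_{x_d})(x'),$$

where $\varrho_s$ is a standard mollifier. The first and second derivatives of $\nu*\varrho_{x_d}$ are $O(1)$ and $O(1/x_d)$, so $\Pi_+\in C^{1,1}$. On $\{x_d=0\}$ the vector $\partial_d\Pi_+=\nu$ is normal to $\partial\Omega$, so the mixed entries $a^{id}$, $i<d$, vanish there. Thus in this case $a$ and $b$ are Lipschitz on $U$.

### 2.3 Gehring's lemma

We use the following form [Gi, Chapter 6]. Let $0\le G\in L^1$ and $0\le k\in L^{q_0}$ with $q_0>1$, and let $0<m<1$. Suppose that

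$$\langle G\rangle_{B_r}\le C_1\langle G^m\rangle_{B_{2r}}^{1/m}+\langle k\rangle_{B_{2r}}$$

on all sufficiently small balls. Then for all $q>1$ sufficiently close to $1$, depending only on $C_1,m,q_0,d$, we have on small balls

$$\langle G^q\rangle_{B_r}\le C\langle G\rangle_{B_{2r}}^q+C\langle k^q\rangle_{B_{2r}}.$$

## 3. Minimizing movements

Let $\Omega$ be Lipschitz and assume (H). After adding a constant, $W\ge1$ and $|DW|\le CW$. For $0<h\le1$ put $W_h=W/(1+hW)$. Then

$$\tfrac12\le W_h\le\min\{W,1/h\},\qquad|DW_h|\le CW_h,\qquad W_h\to W\ \text{in }C^1_{\rm loc}.$$

Let $E_h$ be the energy with potential $W_h$. Call $(v,f)$ an **$h$-step** if, for some $z\in H^1$ and $\tau>0$,

$$v\ \text{minimizes}\ E_h(\cdot)+\frac{\|\cdot-z\|_{L^2}^2}{2\tau}\ \text{on }H^1(\Omega;V),\qquad f=\frac{z-v}\tau .$$

Minimizers exist by the direct method, since the integrand is nonnegative, continuous, and convex and coercive in the gradient. Consider the following closedness property.

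**(C)** *Let $h_k\to0$, and let $(v_k,f_k)$ be $h_k$-steps with $\sup_kE_{h_k}(v_k)<\infty$. If $v_k\to v$ and $f_k\rightharpoonup f$ in $L^2$, then $E'(v)[\varphi]=\int f\cdot\varphi$ for all Lipschitz $\varphi$.*

**Lemma 1.** *If (C) holds for the steps occurring in the scheme below, there is a global weak solution satisfying (1.2).*

*Proof.* Put $v^0=v_0$, and let $v^{m+1}$ be a minimizer for $z=v^m$ and $\tau=h$. For $t=mh+\tau$ with $0<\tau\le h$, let $\bar v_h(t)=v^{m+1}$, and let $(\tilde v_h(t),\tilde f_h(t))$ be a step with $z=v^m$ and this $\tau$. Let $\hat v_h$ be the piecewise affine interpolant. De Giorgi's identity [AGS, Theorem 3.1.4] gives

$$E_h(v^m)+\frac12\int_0^{mh}\big(\|\partial_t\hat v_h\|_{L^2}^2+\|\tilde f_h\|_{L^2}^2\big)=E_h(v_0)\le E(v_0). \tag{3.1}$$

By minimality, $E_h(\tilde v_h(t))\le E(v_0)$ and $\|\tilde v_h(t)-v^m\|_{L^2}^2\le2hE(v_0)$. By Rellich and Arzelà–Ascoli, along a subsequence all three interpolants converge in $L^2(\Omega)$ to the same $v(t)$ for every $t$. Also $\partial_t\hat v_h\rightharpoonup\partial_tv$ in space-time $L^2$, and $E(v(t))\le\liminf E_h(\bar v_h(t))$.

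Fix $T$ and a Lipschitz $\varphi$, and put

$$\psi_h(t)=\int\partial_t\hat v_h(t)\cdot\varphi+E'(v(t))[\varphi].$$

The last term is bounded on $[0,T]$ by (2.1) and (H). Fix $L$. Applying (C) to subsequences of the steps $(\bar v_h(t),-\partial_t\hat v_h(t))$ shows that $\psi_h1_{\{\|\partial_t\hat v_h\|\le L\}}\to0$ pointwise and boundedly. By (3.1), the remaining part of $\psi_h$ has $L^1(0,T)$ norm $O(1/L)$. Hence $\psi_h\to0$ in $L^1(0,T)$, and (1.1) holds for this $\varphi$ and a.e. $t$.

By Fatou's lemma, $\liminf\|\tilde f_h(t)\|_{L^2}<\infty$ for a.e. $t$. By (C), at such times $E'(v(t))$ is represented on all Lipschitz functions by an $L^2$ function of norm at most this lower limit. A countable dense set of test functions identifies it as $-\partial_tv(t)$. This proves (1.1). Passing to the lower limit in (3.1) now gives (1.2). ∎

## 4. Proof of Theorem A

By Lemma 1 it suffices to prove (C). We work in a chart $U$ with Lipschitz $a,b$. Given an $h$-step, write $f$ in place of $bf$ and put

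$$e=\tfrac12a^{\alpha\beta}g_v(\partial_\alpha v,\partial_\beta v)+bW_h(v),\qquad\Theta(x,r)=r^{2-d}\int_{B_r(x)}e .$$

**All constants in this section are independent of $h,\tau,z$.**

Let $X\in C_c^1(V;V)$, and let $\zeta\in H^1\cap L^\infty$ have compact support in $U$. The variation $\zeta X(v)$ acts only where $v$ is bounded, and gives

$$\int a^{\alpha\beta}g_v(\partial_\alpha v,X(v))\,\partial_\beta\zeta+H\zeta=\int f\cdot X(v)\,\zeta, \tag{4.1}$$

where

$$H=a^{\alpha\beta}g_v(\partial_\alpha v,\mathcal D_\beta X(v))+b\,DW_h(v)\cdot X(v),\qquad |H|\le C_Xe.$$

Take for $X$ the $g$-gradient of a component of $\Phi_c$. By (2.6), each component $w$ of $\Phi_c(v)$ satisfies, uniformly in $c$,

$$|\nabla w|^2\le Ce,\qquad\Big|\int a\nabla w\cdot\nabla\zeta\Big|\le C\int(e+|f|)|\zeta|. \tag{4.2}$$

### 4.1 Two consequences of minimality

**Lemma 2.** *There is $q\in(1,5/4)$ such that $e\in L^q_{\rm loc}(U)$ for every step.*

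Only the exponent is claimed to be uniform here, not the norm.

*Proof.* Let $\overline B_{2r}\subset U$ with $r^2\le\tau$, and choose $c$ as in (2.5) for $B_{2r}$. For $r\le s<t\le2r$, compare $v$ with the map $\tilde v$ of (2.3), where $\eta$ is a cutoff between $B_s$ and $B_t$. Put $k=h^{-1}+\tau^{-1}|v-z|^2$. Since $W_h\le1/h$ and $\tau^{-1}\le(t-s)^{-2}$, minimality gives

$$\int_{B_s}|\nabla v|_0^2\le C\int_{B_t\setminus B_s}|\nabla v|_0^2+\frac C{(t-s)^2}\int_{B_{2r}}\mathsf d(v,c)^2+C\int_{B_{2r}}k .$$

Hole filling and the iteration lemma [Gi, Lemma 6.1] remove the first term on the right. By (2.5),

$$\langle|\nabla v|_0^2\rangle_{B_r}\le C\langle|\nabla v|_0^{s_0}\rangle_{B_{2r}}^{2/s_0}+C\langle k\rangle_{B_{2r}}.$$

Sobolev's inequality gives $k\in L^{1+2/d}$. Apply Gehring's lemma, and recall that $W_h$ is bounded. ∎

**Lemma 3.** *Let $\overline B_R(x)\subset U$ and $0<s\le R$. If $\int_{B_r(x)}|f|^2\le r^{d-3}$ for all $s<r<R$, then $\Theta(x,s)\le C(\Theta(x,R)+R)$.*

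*Proof.* Compare $v$ with $v\circ(\mathrm{id}+tY)$ for $Y\in C_c^\infty(U;\mathbb R^d)$. Change variables in the energy, and differentiate the distance term in $L^2$. Since $a,b$ are Lipschitz, we obtain

$$\Big|\int e\operatorname{div}Y-a^{\alpha\beta}g_v(\partial_\beta v,\partial_\gamma v)\,\partial_\alpha Y^\gamma+f\cdot Y^\gamma\partial_\gamma v\Big|\le C\int e|Y|.$$

Take the centre to be $0$, and first suppose $a(0)=I$. Put $I(r)=\int_{B_r}e$ and $n=x/|x|$. Use $Y=\psi(|x|)x$ and let $\psi\to1_{[0,r]}$. For a.e. $r$,

$$d\,I-rI'-\int_{B_r}a^{\alpha\beta}g_v(\partial_\alpha v,\partial_\beta v)+r\int_{\partial B_r}a^{\alpha\beta}n_\alpha g_v(\partial_\beta v,\partial_nv)\le CrI+Cr\int_{B_r}|f||\nabla v|.$$

The third term is at least $-2I$. The fourth is at least $-Cr^2I'$, because $a$ differs from the identity by $O(r)$. The last integral is at most $CI^{1/2}r^{(d-3)/2}$. Since $r^{d-1}\Theta'=rI'-(d-2)I$, it follows that

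$$(\sqrt\Theta)'\ge-C\sqrt\Theta-Cr^{-1/2}\qquad\text{on }(s,R).$$

Integration proves the claim.

In general, make the linear change of variables that turns $a(0)$ into the identity. It distorts balls by a bounded factor $\Lambda$. Apply the same argument on $(\Lambda s,R/\Lambda)$. If this interval is empty, the claim is immediate. ∎

### 4.2 A uniform estimate at small energy

**Lemma 4.** *There are $K\ge1$ and $C$ with the following property. Suppose that $\overline B_{2r}\subset U$ and*

$$\langle e\rangle_{B_{2r}}\le\lambda,\qquad\langle|f|^2\rangle_{B_{2r}}\le\lambda^2,\qquad\omega:=r^2\lambda\le1 .$$

*Then $|B_r\cap\{e>K\lambda\}|\le C\omega^{1/3}|B_r|$.*

*Proof.* Choose $c$ as in (2.5) for $B_{2r}$. Then $\mathsf d(v,c)\le c_0$ outside a subset of $B_{2r}$ of measure $C\omega|B_r|$.

The function $\ell=\ln W_h(v)$ satisfies $|\nabla\ell|^2\le Ce$. By Jensen's inequality its mean is at most $\ln(C\lambda)$. By Poincaré's inequality, $W_h(v)\le C\lambda$ outside a set of measure $C\omega|B_r|$.

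Let $w$ be a component of $\Phi_c(v)$. Solve $\operatorname{div}(a\nabla w_0)=0$ with $w-w_0\in H^1_0(B_{2r})$. The energy estimate and the interior gradient estimate give

$$\langle|\nabla w_0|^2\rangle_{B_{2r}}+\sup_{B_r}|\nabla w_0|^2\le C\lambda .$$

Use $\zeta=T_\delta(w-w_0)$ in (4.2), and apply Poincaré's inequality to $w-w_0$. We obtain

$$\int_{\{|w-w_0|<\delta\}}|\nabla(w-w_0)|^2\le C\delta\lambda|B_r|,\qquad|\{|w-w_0|\ge\delta\}|\le C\omega\delta^{-2}|B_r|.$$

With $\delta=\omega^{1/3}$, this shows that $|\nabla w|^2\le C\lambda$ on $B_r$ outside a set of measure $C\omega^{1/3}|B_r|$. Outside all these exceptional sets, (2.6) gives $e\le K\lambda$. ∎

**Lemma 5.** *There are $\epsilon_0\in(0,1)$ and $C$ with the following property. Suppose that $\overline B_{12R}\subset U$, $R\le\epsilon_0$ and $R^{2-d}\int_{B_{12R}}e\le\epsilon_0$. Put $F=\int_{B_{12R}}|f|^2$. Then for all $L>0$,*

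$$\int_{B_R\cap\{e>L\}}e\le CRF+C_R(1+F)L^{1-q}. \tag{4.3}$$

*Proof.* Let the centre be $0$.

*Step 1: removing balls where $f$ is large.* For $x\in\overline B_{2R}$ define, with $\sup\emptyset=0$,

$$r(x)=\sup\Big\{r\in(0,R]:\int_{B_r(x)}|f|^2>r^{d-3}\Big\}.$$

Lemma 3 and the hypothesis give

$$\Theta(x,r)\le C\epsilon_0\qquad\text{for }r(x)\le r\le10R,\ r>0. \tag{4.4}$$

By Vitali's lemma there are disjoint balls $B_{r_i}(x_i)$, with $r_i=r(x_i)>0$, whose fivefold enlargements cover $\{x:r(x)>0\}$. By continuity $r_i^{d-3}\le\int_{B_{r_i}(x_i)}|f|^2$, so $\sum r_i^{d-3}\le F$.

We now choose enlargements with little energy near their boundaries. Averaging over the radius and using (4.4), we find $\rho_i\in(5r_i,10r_i)$ and $\rho_*\in(R,2R)$ with

$$\int_{B_{10r_i}(x_i)}\frac{e(x)\,dx}{\big||x-x_i|-\rho_i\big|^{1/2}}\le Cr_i^{d-5/2},\qquad\int_{B_{12R}}\frac{e(x)\,dx}{\big||x|-\rho_*\big|^{1/2}}\le CR^{d-5/2}.$$

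Put $G=\overline B_{\rho_*}\setminus\bigcup_iB_{\rho_i}(x_i)$. By (4.4),

$$\int_{B_R\setminus G}e\le C\sum r_i^{d-2}\le CRF. \tag{4.5}$$

We may assume $G\neq\emptyset$. If $x\in B_{\rho_i}(x_i)$, then $\operatorname{dist}(x,G)\ge\rho_i-|x-x_i|$. If $|x|>\rho_*$, then $\operatorname{dist}(x,G)\ge|x|-\rho_*$. Therefore

$$\int_{B_{12R}\setminus G}e\,\operatorname{dist}(\cdot,G)^{-1/2}\le C_R(1+F). \tag{4.6}$$

For $x\in G$ we have $r(x)=0$, so (4.4) holds for all $r\le10R$.

*Step 2: level sets in $G$.* Let $\lambda\ge R^{-2}$. The set where the maximal function of $|f|^21_{B_{12R}}$ exceeds $\lambda^2$ has measure at most $CF\lambda^{-2}$. Let $x\in G$ be a Lebesgue point of $e$ outside this set, with $e(x)>K\lambda$.

For small $\epsilon_0$, (4.4) gives $\langle e\rangle_{B_r(x)}<\lambda$ for $R\le r\le10R$. So there is a largest $s\in(0,R)$ with $\langle e\rangle_{B_s(x)}=\lambda$. It satisfies

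$$\langle e\rangle_{B_{10s}(x)}\le\lambda,\qquad 25s^2\lambda\le C\epsilon_0\le1 .$$

Select disjoint balls $B^j$ among these $B_s(x)$ whose fivefold enlargements cover all such $x$. Lemma 4, applied to the enlargements, gives

$$|G\cap\{e>K\lambda\}|\le C\epsilon_0^{1/3}\sum_j|B^j|+CF\lambda^{-2}.$$

Since $\lambda|B^j|=\int_{B^j}e$, we have

$$\frac\lambda2|B^j|\le\int_{B^j\cap G\cap\{e>\lambda/2\}}e+\int_{B^j\setminus G}e .$$

Each $B^j$ lies within distance $\lambda^{-1/2}$ of $G$. Summing over $j$ and using (4.6), we get

$$|G\cap\{e>K\lambda\}|\le\frac{C\epsilon_0^{1/3}}\lambda\int_{G\cap\{e>\lambda/2\}}e+C_R(1+F)\lambda^{-5/4}.$$

*Step 3: absorption.* Multiply by $\lambda^{q-1}$ and integrate over $\lambda\ge R^{-2}$. The lower levels contribute at most $C_R$. Since $1<q<5/4$,

$$\int_Ge^q\le C\epsilon_0^{1/3}\int_Ge^q+C_R(1+F).$$

The integral is finite by Lemma 2. For small $\epsilon_0$ we conclude that $\int_Ge^q\le C_R(1+F)$. Together with (4.5), this proves (4.3). ∎

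### 4.3 Proof of (C)

Let $(v_k,f_k)$ be as in (C), with energy densities $e_k$. Then $E(v)<\infty$ by lower semicontinuity. Passing to a subsequence, assume that $v_k\to v$ a.e. and weakly in $H^1$. Assume also that $e_k\,dx\rightharpoonup\mu$ and $|f_k|^2dx\rightharpoonup\beta$, where $\mu,\beta$ are finite measures on $U$.

*Step 1: the gradients converge a.e.* We use the truncation argument of [BM]. Let $w_k\to w$ be a component of $\Phi_c(v_k)$. Test (4.2) with $\zeta T_\delta(w_k-w)$, where $0\le\zeta\in C_c^\infty(U)$. Since $T_\delta(w_k-w)\rightharpoonup0$ in $H^1$,

$$\limsup_k\int_{\{|w_k-w|<\delta\}}\zeta|\nabla(w_k-w)|^2\le C_\zeta\,\delta .$$

Thus $\nabla w_k\to\nabla w$ locally in measure. Using a countable dense set of points $c$ and (2.6), we get $\nabla v_k\to\nabla v$ a.e. along a subsequence.

*Step 2: the defect.* Fix $X\in C_c^1(V;V)$ and write (4.1) as

$$-\operatorname{div}J_k+H_k=f_k\cdot X(v_k).$$

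Here $J_k$ is bounded in $L^2$ and $|H_k|\le C_Xe_k$. Both converge a.e. to the corresponding expressions $J\in L^2$ and $H\in L^1$ formed with $v$ and $W$. Hence $(H_k-H)\,dx$ converges weakly to a finite signed measure

$$\sigma=\operatorname{div}J-H+f\cdot X(v). \tag{4.7}$$

We show that $\sigma=0$. Let $Z_j$ be the Borel set of points $x$ such that $\overline B_{12/j}(x)\subset U$ and

$$\mu(\overline B_{12R}(x))\le\tfrac12\epsilon_0R^{d-2}\qquad\text{for all }0<R\le1/j.$$

For $x\in Z_j$ and small $R$, Lemma 5 applies to $v_k$ for large $k$. On $\{e_k\le L\}$ the integral of $|H_k-H|$ tends to $0$ by dominated convergence. On $\{e_k>L\}$, a set of measure $O(1/L)$, use (4.3) for $H_k$ and integrability for $H$. Letting $k\to\infty$ and then $L\to\infty$ gives

$$|\sigma|(B_R(x))\le C_XR\,\beta(\overline B_{12R}(x)).$$

Sum this over a maximal $R$-separated subset of $Z_j$. The enlarged balls have bounded overlap, so $|\sigma|(Z_j)\le C_XR\,\beta(U)$. Letting $R\to0$ gives $|\sigma|(Z_j)=0$.

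Thus $\sigma$ is concentrated on $S=U\setminus\bigcup_jZ_j$. On $S$ the upper $(d-2)$-density of $\mu$ has a positive lower bound. So $S$ is empty if $d=1$, and $\mathcal H^{d-2}(S)<\infty$ if $d\ge2$.

A compact set of finite $\mathcal H^{d-2}$ measure has zero $H^1$ capacity; see [EG, §4.7], or use logarithmic cutoffs if $d=2$. For compact $S'\subset S$ there are therefore $\zeta_i\in C_c^\infty(U;[0,1])$ with $\zeta_i\to1_{S'}$ everywhere and $\zeta_i\to0$ in $H^1$. Testing (4.7) gives $\sigma(S')=0$. By inner regularity, $\sigma=0$.

*Step 3: removing the cutoff in the target.* We now know (4.1) for $v$, $W$ and $f$. Take $X(y)=\chi(y/L)p$, where $p\in V$ and $\chi\in C_c^\infty(B_2)$ equals $1$ on $B_1$.

By (2.1), the term in which $\chi$ is differentiated is bounded by $Ce\,1_{\{|v|\ge L\}}$. It tends to $0$ in $L^1$ as $L\to\infty$. The other terms converge by dominated convergence, using (2.1) and (H).

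This gives the desired equation for all Lipschitz test functions with compact support in $U$. Even test functions and a partition of unity give it on $\overline\Omega$. Hence (C) holds, and Theorem A follows. ∎

## 5. Proof of Theorem B

After rescaling time and $W$, we may assume $g=g^0$. Put $e_0(v)=\frac12|\nabla v|_0^2$. Constants may now depend on $W$ and on a bound for $|v|$.

Suppose that $v\in H^1\cap L^\infty$ and $f\in L^2$ satisfy $\int g_v(\partial_\alpha v,\mathcal D_\alpha\varphi)=\int f\cdot\varphi$ for all $\varphi\in H^1\cap L^\infty$. Let $w\in H^1\cap L^\infty$, and let $\phi\ge0$ be Lipschitz. Testing with $\phi\log_vw$ and using (2.4) gives

$$\int\phi\,\big(e_0(w)-e_0(v)\big)\ge\int\Xi\cdot\log_vw,\qquad\Xi=\phi f-\partial_\alpha\phi\,A(v)\partial_\alpha v. \tag{5.1}$$

Note also that $\log_yy'=P(y,y')(y'-y)$ for a continuous matrix $P$ with $P(y,y)=I$.

### 5.1 Existence

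For $\rho>M$ and $|\omega|=1$, redefine

$$W(\rho\omega)=W(M\omega)+\big(\omega\cdot DW(M\omega)\big)\arctan(\rho-M).$$

The new potential satisfies (H) and is radially nondecreasing for $\rho\ge M$. Run the scheme of Section 3 with it.

Radial truncation to $\{|y|\le M\}$ does not increase $E_h$, because $j$ in (2.2) is increasing. If $|z|\le M$, it strictly decreases $|v-z|$ wherever $|v|>M$. Hence all steps in the scheme satisfy $|v|\le M$.

For such steps, (C) holds on Lipschitz domains. Indeed, (5.1) with $\phi=1$ gives

$$\int e_0(v_k)\le\int e_0(v)+C\|f_k-DW_{h_k}(v_k)\|_{L^2}\|v_k-v\|_{L^2}.$$

So the weak $L^2$ convergence $A(v_k)^{1/2}\nabla v_k\rightharpoonup A(v)^{1/2}\nabla v$ is strong. Thus $v_k\to v$ in $H^1$, and we can pass to the limit in the Euler–Lagrange equation.

Lemma 1 gives a solution with $|v|\le M$. On this ball $W$ and $DW$ are unchanged, which proves part 1.

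### 5.2 Energy identity and higher integrability

From now on $v$ is any bounded weak solution. It is continuous into $L^2$ and bounded in $H^1$ at every time. For a.e. $t$, (5.1) holds with $f=-\partial_tv-DW(v)$, and $\Xi\in L^2(\Omega\times(0,T))$.

The function $I(t)=\int\phi\,e_0(v(t))$ is bounded and lower semicontinuous. For a.e. $t$ and every $s$,

$$I(s)-I(t)\ge\int\Xi(t)\cdot\log_{v(t)}v(s). \tag{5.2}$$

As $h\to0$, we have $h^{-1}\log_{v(t)}v(t+h)\to\partial_tv$ in $L^2_{\rm loc}(0,T;L^2)$. Using both signs of $h$ in (5.2) gives $I'=\int\Xi\cdot\partial_tv$ in distributions. So $I$ agrees a.e. with an absolutely continuous function $\tilde I$.

Lower semicontinuity gives $I\le\tilde I$ everywhere. For the converse, fix $s\in[0,T]$ and average (5.2) over $t\in\Delta_h=(s-h,s+h)\cap(0,T)$. The averaged right side is bounded in modulus by

$$C\|\Xi\|_{L^2(\Omega\times\Delta_h)}\|\partial_tv\|_{L^2(\Omega\times\Delta_h)},$$

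which tends to $0$. Hence $I=\tilde I$ on all of $[0,T]$. The choice $\phi=1$ gives the energy identity.

The choice $\phi=\eta^2$ and Young's inequality give

$$\frac d{dt}\int\eta^2e_0(v)+C^{-1}\int\eta^2|\partial_tv|^2\le C\int|\nabla\eta|^2e_0(v)+C\int\eta^2. \tag{5.3}$$

Taking a constant $w=c$ with $|c|\le\|v\|_\infty$ in (5.1) gives, for a.e. $t$,

$$\int\eta^2|\nabla v|^2\le C\int|\nabla\eta|^2|v-c|^2+C\int\eta^2(1+|\partial_tv|)|v-c|. \tag{5.4}$$

Both inequalities pass to charts, with the transformed density in place of $e_0$, by applying them to each half of $\eta$.

By (5.4) and the Sobolev–Poincaré inequality, Gehring's lemma applies at a.e. time with $G=|\nabla v|^2$ and $k=C(1+|\partial_tv|)$. For some $q\in(1,2]$,

$$\int_\Omega|\nabla v|^{2q}\le C\|\nabla v\|_{L^2}^{2q}+C\int_\Omega(1+|\partial_tv|)^q .$$

Integration in time completes the proof of part 2.

### 5.3 Regularity

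Work in a chart $U$, where either $b=1$ or $a,b$ are Lipschitz. We use three standard facts about scalar equations $b\,\partial_tz=\lambda\operatorname{div}(a\nabla z)$, with $\lambda$ in a compact subset of $(0,\infty)$ [LSU, Tru].

* Solutions satisfy interior Hölder estimates, in terms of their $L^1$ norm, with some parabolic exponent $\alpha\in(0,1]$.
* If $a,b$ are Lipschitz, one may take $\alpha=1$. In particular there are interior gradient estimates.
* Nonnegative supersolutions satisfy the weak Harnack inequality: the mean over an interior cylinder is at most a constant times the infimum over a strictly later interior cylinder.

Fix a centre $(x_0,t_0)$ and consider cylinders $Q_r=B_r(x_0)\times(t_0-r^2,t_0)\subset U\times(0,T)$. Put $\bar v_r=\langle v\rangle_{Q_r}$ and

$$\mathcal E(r)=r^2+r^{-d}\iint_{Q_r}\big(|\nabla v|^2+r^2|\partial_tv|^2\big).$$

Poincaré's inequality gives $\langle|v-\bar v_r|^2\rangle_{Q_r}\le C\mathcal E(r)$.

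Let $\zeta$ be a product cutoff that equals $1$ on $Q_r$ and vanishes on the parabolic boundary of $Q_{2r}$. From (5.3) and (5.4), for any $\delta>0$,

$$\sup_t\int\zeta^4|\nabla v|^2+\iint\zeta^4|\partial_tv|^2\le Cr^{-2}\iint\zeta^2|\nabla v|^2+Cr^{d+2},$$

$$\iint\zeta^2|\nabla v|^2\le C_\delta r^{-2}\iint_{Q_{2r}}|v-\bar v_{2r}|^2+\delta r^2\iint\zeta^4(1+|\partial_tv|^2).$$

Choosing $\delta$ small and absorbing, we obtain

$$\mathcal E(r)+\sup_{t_0-r^2<t<t_0}r^{2-d}\int_{B_r}|\nabla v|^2\le Cr^2+C\min\Big\{r^{-d}\iint_{Q_{2r}}|\nabla v|^2,\ \langle|v-\bar v_{2r}|^2\rangle_{Q_{2r}}\Big\}. \tag{5.5}$$

**Lemma 6 ($\varepsilon$-regularity).** *There is $\epsilon_1\in(0,1)$ such that $\mathcal E(R)\le\epsilon_1$ implies*

$$\mathcal E(r)\le C(r/R)^{3\alpha/2}\mathcal E(R)\qquad\text{for }r\le R.$$

*If in addition $a,b$ are Lipschitz and $(x_0,t_0)$ is a parabolic Lebesgue point of $\nabla v$, then $R^2|\nabla v(x_0,t_0)|^2\le C\mathcal E(R)$.*

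*Proof.* Let $|c|\le\|v\|_\infty$. Testing the equation with $A(v)^{-1}A(c)\varphi$ shows that

$$b\,\partial_tv-A(c)\operatorname{div}(a\nabla v)=H,\qquad|H|\le C\big(1+|\nabla v|^2+|v-c||\partial_tv|\big).$$

Let $z_r$ solve the homogeneous system in $Q_r$ with the parabolic boundary values of $v$, and put $w=v-z_r$. The energy estimate gives $r^{-d}\iint_{Q_r}|\nabla w|^2\le C\mathcal E(r)$.

In an eigenbasis of $A(c)$ this linear system decouples into scalar equations. Test the equation for each component $w^i$ with $\delta^{-1}T_\delta(w^i)$ and let $\delta\to0$. This gives

$$\sup_t\langle|w|\rangle_{B_r}\le Cr^{-d}\iint_{Q_r}|H|\le C\big(\mathcal E(r)+\langle|v-c|^2\rangle_{Q_r}\big). \tag{5.6}$$

Take $c=\bar v_r$. The interpolation inequality

$$\langle|w|^2\rangle_{B_r}\le\delta r^2\langle|\nabla w|^2\rangle_{B_r}+C_\delta\langle|w|\rangle_{B_r}^2$$

then yields $\langle|w|^2\rangle_{Q_r}\le C\delta\,\mathcal E(r)+C_\delta\mathcal E(r)^2$. Also $\langle|z_r-c|^2\rangle_{Q_r}\le C\mathcal E(r)$ by Poincaré's inequality. The Hölder estimate for $z_r$ and (5.5) give, for $\theta\le1/4$,

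$$\mathcal E(\theta r)\le C\Big[\theta^{2\alpha}+\theta^{-d-2}\big(\delta+C_\delta\mathcal E(r)\big)\Big]\mathcal E(r).$$

Choose $\theta$, then $\delta$, then $\epsilon_1$, so that the right side is at most $\theta^{3\alpha/2}\mathcal E(r)$ whenever $\mathcal E(r)\le\epsilon_1$. Iteration proves the first claim.

For the second claim we have $\alpha=1$. Put $m=\mathcal E(R)$. By the decay just proved, $c=\lim_{r\to0}\bar v_r$ exists and $\langle|v-c|^2\rangle_{Q_r}\le Cm(r/R)^{3/2}$. Use this one $c$ at all radii $r_j=2^{-j}R$, and write $z^j=z_{r_j}$. By (5.6),

$$\langle|v-z^j|\rangle_{Q_{r_j}}\le Cm\,2^{-3j/2}. \tag{5.7}$$

All $z^j$ solve the same linear system. The gradient estimate therefore gives

$$\sup_{Q_{R/2}}|\nabla z^0|\le\frac{C\sqrt m}R,\qquad\sup_{Q_{r_{j+2}}}|\nabla(z^{j+1}-z^j)|\le\frac{Cm}R\,2^{-j/2}.$$

Summing, $|\nabla z^j|\le C\sqrt m/R$ on $Q_{r_{j+1}}$ for all $j$.

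Average $\nabla v=\nabla z^j+\nabla(v-z^j)$ against a rescaled smooth bump of unit mass supported in $Q_{r_{j+1}}$. After integration by parts, the second term tends to $0$ by (5.7). Letting $j\to\infty$ proves the claim. ∎

**Lemma 7 (every point has a small scale).** *For each $\epsilon>0$ there are $R_\epsilon,\vartheta>0$, independent of the centre, such that the following holds. If $Q_R\subset U\times(0,T)$ and $R\le R_\epsilon$, then $\mathcal E(r)\le\epsilon$ for some $r\in[\vartheta R,R]$.*

*Proof.* We have

$$A(y)y=\kappa y,\qquad D_yg_y(p,p)=2\big(|y|^2|p|^2-(y\cdot p)^2\big)\ge0 .$$

Test the equation with nonnegative multiples of $v$. For suitable $C_0,c_1>0$, the bounded function $s=|v|^2-C_0(t-t_0)$ satisfies, weakly in $Q_R$,

$$b\,\partial_ts-\kappa\operatorname{div}(a\nabla s)\le-c_1|\nabla v|^2. \tag{5.8}$$

Put $S(r)=\operatorname{ess\,sup}_{Q_r}s$. Let $4r\le R$ and $0<\delta<1/2$. Then $Y=S(4r)-s$ is a nonnegative supersolution in $Q_{4r}$. With $D=B_{2r}\times(t_0-4r^2,t_0-2\delta^2r^2)$, the weak Harnack inequality gives

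$$\langle Y\rangle_D\le C_\delta\big(S(4r)-S(\delta r)\big).$$

Let $\zeta\in C_c^\infty(D)$ be a cutoff equal to $1$ on $D'=B_r\times(t_0-r^2,t_0-3\delta^2r^2)$. Test (5.8) with $\zeta^2Y_\iota^{-1/2}$, where $Y_\iota=Y+\iota$ and $\iota>0$. Integration by parts in time and Young's inequality give

$$\begin{aligned}c_1\iint\zeta^2Y_\iota^{-1/2}|\nabla v|^2&\le\iint 2b\zeta^2\partial_tY_\iota^{1/2}+\kappa\,a\nabla Y\cdot\big(2\zeta Y_\iota^{-1/2}\nabla\zeta-\tfrac12\zeta^2Y_\iota^{-3/2}\nabla Y\big)\\&\le C_\delta r^{-2}\iint_DY_\iota^{1/2}.\end{aligned}$$

Since $Y\le C$, letting $\iota\to0$ bounds $\iint_{D'}|\nabla v|^2$. By (5.5) and the boundedness of $v$, the slab $Q_r\setminus D'$ contributes at most $C\delta^2r^d$. Using (5.5) once more,

$$\mathcal E(r/2)\le CR^2+C\delta^2+C_\delta\big(S(4r)-S(\delta r)\big)^{1/2}.$$

Take $r_j=(\delta/4)^jR/4$ for $0\le j<J$. Since $4r_{j+1}=\delta r_j$, the nonnegative differences $S(4r_j)-S(\delta r_j)$ telescope. One of them is therefore at most $C/J$. Choose $R_\epsilon$ and $\delta$ small, and then $J$ large. ∎

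Lemmas 6 and 7 give $\langle|v-\bar v_r|^2\rangle_{Q_r}\le Cr^{3\alpha/2}$, locally uniformly in $U\times(0,T]$. By Campanato's criterion, $v$ is Hölder continuous on $\overline\Omega\times[\tau,T]$.

In charts with Lipschitz coefficients, which include all interior charts, the same lemmas show that $\nabla v$ is locally bounded. Testing with $A(v)^{-1}\varphi$ gives $\operatorname{div}(a\nabla v)\in L^2_{\rm loc}$. Hence $v\in W^{2,1}_{2,\rm loc}$ and

$$\partial_tv-b^{-1}A(v)\,a^{\alpha\beta}\partial_\alpha\partial_\beta v\in L^\infty_{\rm loc}(U\times(0,T]).$$

This is a linear strongly parabolic system with Hölder coefficients. Interior $L^p$ theory [LSU, Chapter VII] gives $v\in W^{2,1}_p$ locally in $U\times(0,T]$ for all $p<\infty$. Then $\nabla v$ is Hölder continuous, and Schauder theory makes $v$ classical in the interior. This proves part 3.

### 5.4 Uniqueness

Since $\nabla v_0\in L^{\max\{2,d\}}$, Hölder's inequality and absolute continuity of the integral give

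$$\omega(r):=\sup_x\,r^{2-d}\int_{\Omega\cap B_r(x)}|\nabla v_0|^2\to0\qquad(r\to0).$$

Use (5.3) on $\Omega$ with $\eta=\exp(-|x-x_0|/r)$, for which $|\nabla\eta|\le\eta/r$. By Section 5.2 we may integrate from time $0$. Gronwall's lemma gives

$$\sup_{t\le r^2}\int\eta^2|\nabla v|^2+\int_0^{r^2}\!\!\int\eta^2|\partial_tv|^2\le Cr^{d-2}\big(\omega(r)+r^4\big).$$

So on cylinders with top time $t$ and radius $\sqrt t$ we have $\mathcal E(\sqrt t)\le C(\omega(\sqrt t)+t)$. Lemma 6, applied in finitely many charts, yields

$$t\,\|\nabla v(t)\|_{L^\infty(\Omega)}^2\to0\qquad(t\to0). \tag{5.9}$$

Let $v_1,v_2$ be bounded weak solutions with datum $v_0$. Put $w=v_1-v_2$ and $\Lambda(t)=\|\nabla v_1(t)\|_\infty+\|\nabla v_2(t)\|_\infty$. Testing the difference of the equations with $w$ gives, in $L^2$ norms,

$$\tfrac12\tfrac d{dt}\|w\|^2+\kappa\|\nabla w\|^2\le C\Lambda\|w\|\|\nabla w\|+C(1+\Lambda^2)\|w\|^2 .$$

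Hence $\frac d{dt}\|w\|^2\le C(1+\Lambda^2)\|w\|^2$. By (5.9) the coefficient is at most $1/(2t)$ for small $t$, so $t^{-1/2}\|w(t)\|^2$ is nonincreasing there.

On the other hand $\|w(t)\|^2\le Ct$, because $w(0)=0$ and $\partial_tw\in L^2$. Thus $w=0$ for small times. Since $\Lambda$ is bounded for $t$ away from $0$, Gronwall's lemma gives $w\equiv0$. This proves part 4.

Finally, the local strong solution of [GLP, Theorem 3.5] is a bounded weak solution with a $C^1$ datum. By part 4 it coincides with the global solution of part 1 on its interval of existence. By part 3, that global solution therefore lies in $W^{2,1}_p(\Omega\times(0,T))$ for every $T$. ∎
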